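\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{A proof of the global attractor conjecture\\ for reaction networks with time delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mass-action systems in which the products of each reaction appear after a delay. The delays may be discrete or distributed, and their distributions are only required to have finite mean. We prove that (i) if the network is weakly reversible, then every bounded positive solution stays away from the boundary of the orthant, with an eventual lower bound that depends on the solution only through its compatibility class and an upper bound, and (ii) if the system is complex balanced, then every positive solution converges to the unique positive equilibrium in its class. The second statement settles the delayed form of the global attractor conjecture. Both statements fail if a delay is allowed to have infinite mean. The proof counts the molecules in transit, the old ones only up to a threshold, and combines the resulting free parameter with a strengthening of the piecewise affine barriers recently found for systems without delay.
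\end{abstract}

\section{Introduction}
\label{sec:intro}

Transcription, translation, transport and long chains of intermediates all separate the moment when reactants are consumed from the moment when products become available. A standard way to model this is to attach a delay to each reaction of a mass-action system \cite{Roussel}. The state is then the past history of the concentrations, and the dynamics is infinite-dimensional.

Without delays, a complex-balanced system has exactly one positive equilibrium in each compatibility class, and this equilibrium is locally asymptotically stable \cite{HJ}. The global attractor conjecture asserts that it attracts the whole positive class \cite{Horn74,CDSS}. Special cases were proved in \cite{Anderson,Pantea,CNP,GMS}, and an approach to the general case was proposed in \cite{Craciun}. In 2026, boundedness, persistence and permanence were established for all weakly reversible systems without delay \cite{OAI1,OAI2}, and the conjecture follows; see also \cite{Lv}.

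For systems with delays, Lipt\'ak, Hangos, Pituk and Szederk\'enyi \cite{LHPS} found a Lyapunov--Krasovskii functional and proved that complex-balanced equilibria are locally asymptotically stable in their classes. Distributed delays were treated in \cite{LPH}. The functional does not prevent a solution from approaching the boundary of the orthant. Excluding this is the delayed global attractor conjecture. Persistence with delays has been proved under additional hypotheses on the siphons of the network \cite{KN1,KN2,ZG}, and for complex-balanced systems with a two-dimensional stoichiometric subspace \cite{ZG}. To our knowledge, the general case has remained open, even for discrete delays. It is not a consequence of \cite{OAI1,OAI2}. A delay can be approximated by a chain of intermediates, but the approximation is valid on finite time intervals, and the bounds obtained for the chain depend on its length.

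In this paper, we prove the conjecture for all networks and all delay distributions with finite mean. We also prove that bounded solutions of every weakly reversible system with such delays are persistent, even if the rate constants vary in time.

Our first ingredient resembles an idea of Johnston, M\"uller and Pantea \cite{JMP}. In order to parametrize equilibria, they let several vertices carry the same stoichiometric complex and join them by \emph{phantom edges}. These edges disappear in the \emph{condensed network}, and they supply free parameters that can be fitted to a given state. Delays can be drawn in a similar way. For example, take the autocatalytic chain
\begin{equation}\label{eq:chain}
X_1+X_2 \rightleftharpoons 2X_2,\qquad X_2+X_3\rightleftharpoons 2X_3,\qquad\ldots,\qquad X_{n-1}+X_n\rightleftharpoons 2X_n ,
\end{equation}
which has a boundary equilibrium for every value of the total mass. We draw a delay in its first reaction as
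\[
X_1+X_2\;\longrightarrow\;
\boxed{\begin{array}{c}2X_2\\ \text{age }0\end{array}}\;\dashrightarrow\;
\boxed{\begin{array}{c}2X_2\\ \text{age }s\end{array}}\;\dashrightarrow\;2X_2 .
\]
The dashed arrows are phantom edges. If the molecules in the boxes are counted together with the free ones, the delay disappears from the balance equation. This count can be far larger than the free concentrations, so a lower bound for it is not enough. We therefore count old molecules only up to a threshold $\sigma$. The threshold is a free parameter with no influence on the dynamics, and we fit it to the current state. For \eqref{eq:chain}, the outcome is that every positive solution converges to an equilibrium that can be computed from the initial data and the mean delays.

The second ingredient comes from \cite{OAI1,OAI2}. There, solutions are trapped by a minimum of finitely many affine functions, whose active slope approximates the vector of orders of magnitude of the concentrations. Lemma~\ref{lem:labels} below is modelled on that construction. We need two further features: each piece carries its own thresholds, and a piece that is only \emph{nearly} minimal still gives information on the concentrations. The latter lets us compare two different times, which is necessary because the barrier need not be monotone in the presence of delays. All proofs are given in full.

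Section~\ref{sec:framework} introduces delayed systems, the condensed and truncated states, and the labels that index the barrier. Section~\ref{sec:results} contains the key Lemma~\ref{lem:labels} and the main results, Theorems~\ref{thm:perm} and~\ref{thm:gac}. Section~\ref{sec:applications} treats conservative and deficiency zero networks and shows that finite mean is necessary. Open questions are collected in Section~\ref{sec:outlook}.

\medskip
Our notational conventions are these:
\begin{itemize}
\item For $x\in\RR^n_{\ge0}$ and $y\in\mathbb Z^n_{\ge0}$, we write $x^y=\prod_i x_i^{y_i}$, with $0^0=1$.
\item Inequalities, quotients and logarithms of vectors are taken componentwise, and $v\ge h$ for a scalar $h$ means $v_i\ge h$ for all $i$.
\item The indicator vector of a set $I$ is $\mathbf 1_I$, the all-ones vector is $\mathbf 1$, and $a_+=\max\{a,0\}$.
\end{itemize}

\section{Mathematical framework}
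\label{sec:framework}

We first define delayed mass-action systems. We then condense their phantom edges, introduce a one-parameter family of truncated states, and describe how these states are combined.

\subsection{Delayed mass-action systems}

A \emph{reaction network} on the species $X_1,\ldots,X_n$ is a finite directed graph whose vertices, the \emph{complexes}, are elements of $\mathbb Z^n_{\ge0}$. We write a reaction (edge) $e\in E$ as $y_e\to y_e'$. The network is \emph{weakly reversible} if every reaction lies on a directed cycle. Its \emph{stoichiometric subspace} is $S=\operatorname{span}\{y'_e-y_e\mid e\in E\}$. We fix an integer $m\ge1$ with $\sum_i y_i\le m$ for all complexes $y$.

\begin{dfn}\label{def:system}
A \emph{delayed mass-action system} consists of a reaction network, a number $K\ge1$ and, for each reaction $e$, a continuous rate function $k_e\colon\RR\to[1/K,K]$ and a probability measure $\mu_e$ on $[0,\infty)$ with finite mean $\tau_e$. Its equation is
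\begin{equation}\label{eq:dde}
\dot x(t)=\sum_{e\in E}\Big(y_e'\int z_e(t-s)\,\mu_e(\dif s)-y_e\,z_e(t)\Big),
\qquad z_e(t)=k_e(t)\,x(t)^{y_e}.
\end{equation}
A \emph{positive solution} is a continuous function $x$ that is bounded and nonnegative on $(-\infty,0]$, has $x(0)>0$, and satisfies \eqref{eq:dde} for $t\ge0$ on its maximal interval of existence.
\end{dfn}

A point mass $\mu_e$ gives a discrete delay, and a point mass at $0$ gives no delay. By the usual contraction argument, every such initial history determines a unique solution, which can be continued as long as it is bounded. It stays positive, because each loss term in the equation for $x_i$ contains the factor $x_i$.

Suppose the rates $k_e$ are constant. Then the equilibria are those of the system without delay. The system is \emph{complex balanced} if there is $x^*>0$ such that, for every complex $y$,
\begin{equation}\label{eq:cb}
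\sum_{e\,:\,y_e=y}k_e\,(x^*)^{y_e}=\sum_{e\,:\,y'_e=y}k_e\,(x^*)^{y_e}.
\end{equation}
In this case the numbers $k_e(x^*)^{y_e}$ form a positive circulation on the graph, so the network is weakly reversible.

\subsection{Phantom edges and the condensed state}

Let $\bar\mu_e(s)=\mu_e((s,\infty))$. This function is nonincreasing, and its integral is $\tau_e$. For each reaction $e$ and each age $s$, think of a vertex with stoichiometric complex $y'_e$ and occupation density $z_e(t-s)\bar\mu_e(s)$. Ageing and release move material between vertices with the same stoichiometric complex, so they are phantom edges in the sense of \cite{JMP}. Identifying these vertices returns the original network.

\begin{dfn}
The \emph{condensed state} of a positive solution is
\[
\hat x(t)=x(t)+\sum_{e\in E}y'_e\int_0^\infty z_e(t-s)\,\bar\mu_e(s)\,\dif s .
\]
\end{dfn}

For a continuous function $G$ that is bounded on $(-\infty,0]$, Fubini's theorem gives $\int_0^\infty G(t-s)\bar\mu_e(s)\,\dif s=\int\big(\int_{t-s}^tG\big)\,\mu_e(\dif s)$. Hence
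\begin{equation}\label{eq:fubini}
\frac{\dif}{\dif t}\int_0^\infty G(t-s)\,\bar\mu_e(s)\,\dif s=G(t)-\int G(t-s)\,\mu_e(\dif s).
\end{equation}
With $G=z_e$, we see that the phantom edges cancel:
\begin{equation}\label{eq:condensed}
\frac{\dif\hat x}{\dif t}=\sum_{e\in E}z_e(t)\,(y'_e-y_e)\;\in\;S .
\end{equation}
A \emph{class} is a coset $\PP$ of $S$ that meets $\RR^n_{>0}$. A solution \emph{belongs to} $\PP$ if $\hat x(0)\in\PP$, and then $\hat x(t)\in\PP$ for all $t\ge0$. Using $y_e$ in place of $y'_e$ in the definition of $\hat x$, as in \cite{LHPS}, gives the same classes. For constant rates, an equilibrium $c$ belongs to $\PP$ if
\begin{equation}\label{eq:eqclass}
c+\sum_{e\in E}\tau_e\,k_e\,c^{y_e}\,y'_e\;\in\;\PP .
\end{equation}

\subsection{A parametrized family of truncated states}
\label{sec:trunc}

In this subsection, $x$ is a positive solution with $x(t)\le M$ for all $t\ge0$, where $M\ge1$. A \emph{constant} may depend on the network, the measures $\mu_e$, $K$ and $M$, but not on the solution. The meaning of ``for all large $t$'' may depend on the solution.

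Fix $T\ge1$ with $\mu_e([0,T-1])\ge\frac12$ for all $e$, and put $T_1=T+1$. The \emph{recent state} counts only the material of age at most $T$:
\[
v(t)=x(t)+\sum_{e\in E}y'_e\int_0^T z_e(t-s)\,\bar\mu_e(s)\,\dif s .
\]

\begin{lem}\label{lem:transit}
There is a constant $C\ge1$ such that, for every $i$,
\begin{enumerate}
\item[(a)] $x_i(t)\le e^{C(t'-t)}x_i(t')$ for $0\le t\le t'$;
\item[(b)] $z_e(t)\le C\,x_i(t+T)$ for $t\ge0$, whenever $y'_{e,i}>0$;
\item[(c)] $x_i(t)\le v_i(t)\le C\,x_i(t+T)$ for $t\ge T$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $x\le M$, the loss terms in the equation for $x_i$ add up to at most $C_0x_i$ for a constant $C_0$. This gives (a), with $C_0$ in place of $C$.

Let $y'_{e,i}>0$, so that $y'_{e,i}\ge1$. Variation of constants and Fubini's theorem give
\[
x_i(t+T)\ge e^{-C_0T}\int\Big(\int_{t-s}^{t+T-s}z_e\Big)\mu_e(\dif s)\ge\tfrac12e^{-C_0T}\int_t^{t+1}z_e ,
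\]
because $[t-s,t+T-s]\supseteq[t,t+1]$ for $s\le T-1$. By (a), we have $z_e\ge K^{-2}e^{-C_0m}z_e(t)$ on $[t,t+1]$. This proves (b).

For $0\le s\le T\le t$, statements (b) and (a) bound $z_e(t-s)$ by a constant times $x_i(t+T)$. This proves (c), after enlarging $C$.
\end{proof}

We keep this $C$ and set $B=2Ce^{CT_1}$.

\begin{dfn}
For $\sigma>0$, the \emph{truncated state} with threshold $\sigma$ is
\[
u(t,\sigma)=v(t)+\sum_{e\in E}y'_e\int_T^\infty\min\{z_e(t-s),\,B\sigma\}\,\bar\mu_e(s)\,\dif s .
\]
\end{dfn}

Thus $v\le u\le\hat x$, and all three are continuous in $t$. The next lemma shows that $u_i$ is controlled by $v_i$ and $\sigma$, and that it grows at least as much as $\hat x_i$ when $\sigma$ is not too small.

\begin{lem}\label{lem:trunc}
The following hold for every $i$.
\begin{enumerate}
\item[(a)] There is a constant $\Gamma\ge1$ such that, for all large $t$ and simultaneously for all $\sigma>0$,
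\[
v_i(t)\le u_i(t,\sigma)\le\Gamma v_i(t)+\frac{\sigma}{2n}.
\]
\item[(b)] For each $\eta>0$ there is a constant $\Gamma_\eta$ with $\hat x_i(t)\le\Gamma_\eta v_i(t)+\eta$ for all large $t$.
\item[(c)] If $t\ge T+T_1$ and $x_i(t)\le2\sigma$, then
\[
u_i(t,\sigma)-u_i(t-T_1,\sigma)\ge\hat x_i(t)-\hat x_i(t-T_1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Only reactions with $y'_{e,i}>0$ matter. For $T\le s\le T'\le t$, Lemma~\ref{lem:transit} gives
\begin{equation}\label{eq:middle}
z_e(t-s)\le C\,x_i(t-s+T)\le Ce^{CT'}x_i(t).
\end{equation}
So the ages in $[T,T']$ contribute at most a constant times $v_i(t)$ to $u_i$ and to $\hat x_i$. Put $\theta(T')=\max_i\sum_ey'_{e,i}\int_{T'}^\infty\bar\mu_e$. Since the means are finite, $\theta(T')\to0$ as $T'\to\infty$.

The ages above $T'$ contribute at most $B\sigma\,\theta(T')$ to $u_i$. Choosing $B\,\theta(T')\le1/(2n)$ proves (a).

The ages in $[T',t]$ contribute at most $KM^m\theta(T')$ to $\hat x_i$, which is at most $\eta/2$ for a suitable $T'$. The ages above $t$ contribute an amount that tends to $0$, because the initial history is bounded. This proves (b).

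For (c), write
\[
\hat x_i(t)-u_i(t,\sigma)=\sum_e y'_{e,i}\int_{-\infty}^{t-T}\big(z_e(t')-B\sigma\big)_+\,\bar\mu_e(t-t')\,\dif t' .
\]
For $t'\in[t-T_1-T,\,t-T]$ we have $z_e(t')\le Cx_i(t'+T)\le Ce^{CT_1}x_i(t)\le B\sigma$, so the integrand vanishes there. On the remaining range, $\bar\mu_e(t-t')\le\bar\mu_e(t-T_1-t')$. Hence $\hat x_i-u_i$ is no larger at time $t$ than at time $t-T_1$.
\end{proof}

\subsection{Labels and profiles}

The barrier will be a minimum of finitely many combinations of truncated states. The thresholds will be powers of a small number $h\in(0,1)$. To allow an induction, we work in a dimension $d\in\{0,\ldots,n\}$ and with a base $a\in[0,1]$. In the application, $d=n$ and $a=0$.

\begin{dfn}\label{def:label}
A \emph{label} of dimension $d$ and base $a$ is a finite list $\lambda$ of triples $(w_j,p_j,I_j)$, with $w_j>0$, $p_j>a$ and $\emptyset\ne I_j\subseteq\{1,\ldots,d\}$, whose \emph{slope}
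\[
r=a\mathbf 1+\sum_jw_j\mathbf 1_{I_j}
\]
lies in $[a,1]^d$. The empty list is allowed, and it is the only label with slope $a\mathbf 1$.

A \emph{$(\Gamma,h)$-profile} is a vector $v\in[h,\infty)^d$ together with functions $u_1,\ldots,u_d$ on $(0,\infty)$ such that $v_i\le u_i(\sigma)\le\Gamma v_i+\sigma/(2n)$ for all $i$ and $\sigma$. The \emph{value} of $\lambda$ on this profile is
\[
\Phi_\lambda=\sum_jw_j\Big(\sum_{i\in I_j}u_i(h^{p_j})-h^{p_j}\Big).
\]
\end{dfn}

The empty label has value $0$. If $u_i(\sigma)=v_i$ for all $\sigma$, then $\Phi_\lambda$ is an affine function of $v$, which is the situation of \cite{OAI1}.

\section{Main results}
\label{sec:results}

In Section~\ref{sec:choice}, we construct the labels. In Section~\ref{sec:perm}, we use them to keep bounded solutions of weakly reversible systems away from the boundary (Theorem~\ref{thm:perm}). In Section~\ref{sec:gac}, we deduce global convergence for complex-balanced systems (Theorem~\ref{thm:gac}).

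\subsection{Choice of labels}
\label{sec:choice}

The following lemma says that a minimal label has $v_i\approx h^{r_i}$, to an accuracy that may be prescribed separately for each slope $r$. No regularity of the function $\eps$ is assumed.

\begin{lem}\label{lem:labels}
Let $0\le d\le n$ and $a\in[0,1]$, and let $\eps\colon[a,1]^d\to(0,\infty)$ be any function. There is a finite set $\Lambda$ of labels of dimension $d$ and base $a$, containing the empty label, with the following property. For every $\Gamma\ge1$ there is $h_1>0$ such that, for all $h\le h_1$, all $(\Gamma,h)$-profiles and all $\lambda\in\Lambda$, with $r$ the slope of $\lambda$ and $\Phi=\min_{\lambda'\in\Lambda}\Phi_{\lambda'}$:
\begin{enumerate}
\item[(i)] $v_i+(\Phi_\lambda-\Phi)\ge h^{r_i+\eps(r)}$ for all $i$;
\item[(ii)] if $\Phi_\lambda=\Phi$, then $v_i\le2h^{p_j}$ whenever $i\in I_j$, and $v_i\le2h^{r_i-\eps(r)}$ whenever $r_i>a$.
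\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $d$. For $d=0$, take the empty label alone. Let $d\ge1$. Decreasing $\eps$ strengthens the claim, so we may assume that $\eps$ is invariant under permutations of the coordinates.

\smallskip\noindent
\emph{Construction.}
For each $b\in[a,1]$, apply the induction hypothesis in dimension $d-1$, with base $b$ and with the function $r'\mapsto\eps(r',b)$. Every injection $\{1,\ldots,d-1\}\to\{1,\ldots,d\}$ turns the resulting set into a set of labels of dimension $d$ and base $b$. We call this set a \emph{copy}, and we say that it \emph{omits} the coordinate outside the image of the injection. Let $\Lambda_b$ be the union of all copies. Then:
\begin{equation}\label{eq:swap}
\text{if $\lambda'\in\Lambda_b$ and $i_0$ lies in none of its sets $I_j$, then $\lambda'$ belongs to a copy that omits $i_0$.}
\end{equation}
Indeed, exchanging $i_0$ with the coordinate omitted by a copy containing $\lambda'$ does not change $\lambda'$.

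Since $\Lambda_b$ is finite, we can choose $\delta(b)>0$ such that $p_j\ge b+2\delta(b)$ and $\eps(r)\ge2\delta(b)$ for all exponents $p_j$ and slopes $r$ occurring in $\Lambda_b$. For $b>a$, we also require $\delta(b)\le b-a$. The open intervals $(b-\delta(b),b+\delta(b))$ cover $[a,1]$. Take a finite subcover that is minimal under inclusion, with centres $b_1<\dots<b_q$, and put $\delta_k=\delta(b_k)$.

Only the interval centred at $a$ contains $a$, so $b_1=a$. By minimality, no interval contains another, so both endpoints increase with $k$. It follows that consecutive intervals overlap and that $b_q+\delta_q>1$. For $k<q$, choose $\pi_k$ with
\[
b_k<\pi_k<b_{k+1}\qquad\text{and}\qquad b_{k+1}-\delta_{k+1}<\pi_k<b_k+\delta_k .
\]
The \emph{$k$-th prefix} is the list of triples $(b_{l+1}-b_l,\,\pi_l,\,\{1,\ldots,d\})$ with $l<k$. Let $\Lambda$ consist of all labels $\lambda$ formed by a $k$-th prefix followed by some $\lambda'\in\Lambda_{b_k}$, for $1\le k\le q$. The label $\lambda$, with base $a$, has the same slope as $\lambda'$, with base $b_k$. Each prefix is itself in $\Lambda$, and the first prefix is the empty label.

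\smallskip\noindent
\emph{Two estimates.}
Fix $\Gamma$. From now on, $h$ is sufficiently small, and all $O$- and $o$-terms are uniform over the profiles. Only finitely many instances of the induction hypothesis are used. Let $P_k$ be the value of the $k$-th prefix, and let $U=u_1+\dots+u_d$. For $\lambda$ as above, we have $\Phi_\lambda=P_k+\Phi_{\lambda'}$ and
\begin{equation}\label{eq:two}
P_{l+1}-P_l=(b_{l+1}-b_l)\big(U(h^{\pi_l})-h^{\pi_l}\big),
\qquad
\Phi_{\lambda'}\ge-O(h^{b_k+2\delta_k}).
\end{equation}

\smallskip\noindent
\emph{Proof of (ii).}
Let $\Phi_\lambda=\Phi$. If $k>1$, then $P_k+\Phi_{\lambda'}\le P_{k-1}$. Since $\pi_{k-1}<b_k$, the estimates \eqref{eq:two} give
\[
\textstyle\sum_iv_i\le U(h^{\pi_{k-1}})\le2h^{\pi_{k-1}} .
\]
As the $\pi_l$ increase, this proves the first claim for the triples of the prefix. It also proves the second claim for the coordinates with $r_i=b_k>a$, because $\pi_{k-1}>b_k-\delta_k>r_i-\eps(r)$.

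Moreover, for any $k$, the label $\lambda'$ is minimal in each copy that contains it. The induction hypothesis gives the first claim for the triples of $\lambda'$ and the second claim for the coordinates with $r_i>b_k$.

\smallskip\noindent
\emph{Proof of (i).}
Put $D=\Phi_\lambda-\Phi\ge0$ and suppose that, for some $i$,
\begin{equation}\label{eq:contra}
v_i+D<h^{r_i+\eps(r)}\le h^{b_k+2\delta_k}.
\end{equation}
We claim that $v_{i_0}\ge h^{b_k+\delta_k}$ for some $i_0$. For $k=q$, this follows from $v\ge h$ and $b_q+\delta_q>1$. For $k<q$, we have $P_{k+1}\ge\Phi=P_k+\Phi_{\lambda'}-D$. By \eqref{eq:two} and \eqref{eq:contra}, this gives $U(h^{\pi_k})-h^{\pi_k}\ge-o(h^{\pi_k})$. Hence
\[
\tfrac34h^{\pi_k}\le U(h^{\pi_k})\le\Gamma\textstyle\sum_{l}v_{l}+\tfrac12h^{\pi_k},
\]
and the claim follows from $\pi_k<b_k+\delta_k$. By \eqref{eq:contra}, we have $i_0\ne i$.

From $P_k\ge\Phi$ we get $\Phi_{\lambda'}\le D$. If $i_0$ belonged to a set $I_j$ of $\lambda'$, then
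\[
\Phi_{\lambda'}\ge w_jh^{b_k+\delta_k}-O(h^{b_k+2\delta_k})>D .
\]
So $i_0$ lies in no such set. By \eqref{eq:swap}, $\lambda'$ belongs to a copy that omits $i_0$ and therefore contains the coordinate $i$. Let $\Phi'$ be the minimal value in this copy. Then $P_k+\Phi'\ge\Phi$, that is, $\Phi_{\lambda'}-\Phi'\le D$. The induction hypothesis now gives $v_i+D\ge h^{r_i+\eps(r)}$, contrary to \eqref{eq:contra}.
\end{proof}

\subsection{Weakly reversible systems}
\label{sec:perm}

Our first main result shows that delays cannot drive a bounded solution to the boundary.

\begin{thm}\label{thm:perm}
Consider a weakly reversible delayed mass-action system, a class $\PP$ and a number $M\ge1$. There is $x_{\min}>0$, depending only on the network, the measures $\mu_e$, $K$, $M$ and $\PP$, with the following property. Every positive solution that belongs to $\PP$, exists for all $t\ge0$ and has $\limsup_{t\to\infty}\max_ix_i(t)<M$ satisfies
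\[
\liminf_{t\to\infty}\,\min_i x_i(t)\ge x_{\min}.
\]
In particular, every bounded positive solution is persistent.
\end{thm}

After a shift of time, we may assume that $x\le M$ on $[0,\infty)$, so that Section~\ref{sec:trunc} applies. For $r\in[0,1]^n$, let $4\gamma(r)$ be the least positive value of $r\cdot(y-\tilde y)$ over all pairs of complexes $y,\tilde y$. If there is no positive value, let $\gamma(r)=1$. Define
\[
\eps(r)=\min\Big(\{1/2,\ \gamma(r)/m\}\cup\{r_i/2\mid r_i>0\}\Big),
\]
and let $\Lambda$ be the set given by Lemma~\ref{lem:labels} for $d=n$, $a=0$ and this $\eps$.

For a given $h$, let $\Phi_\lambda(t)$ be the value of $\lambda$ computed from the functions $u_i(t,\cdot)$, and put $\Phi(t)=\min_{\lambda\in\Lambda}\Phi_\lambda(t)$. These functions are continuous in $t$, and $\Phi$ is bounded below and at most $0$. By Lemma~\ref{lem:trunc}(a), for large $t$ the pair $v(t),u(t,\cdot)$ is a $(\Gamma,h)$-profile whenever $v(t)\ge h$. The proof of the theorem rests on the following growth estimate.

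\begin{lem}\label{lem:growth}
There are $h_0\in(0,1)$, independent of the solution, and $t_0$, independent of $h$, such that for each $h\le h_0$ there is $\beta>0$ with the following property. If $t\ge t_0$, $v(t)\ge h$, $v(t-T_1)\ge h$, and a nonempty label is minimal at time $t$, then
\[
\Phi(t)\ge\Phi(t-T_1)+\beta .
\]
\end{lem}

\begin{proof}
Since $\Lambda$ is finite, it suffices to treat one nonempty label $\lambda$. Let $r\ne0$ be its slope, and write $\gamma=\gamma(r)$ and $\eps=\eps(r)$. We take $h_0\le h_1$, and we take $t_0\ge T+T_1$ so large that Lemma~\ref{lem:trunc}(a) and the one instance of Lemma~\ref{lem:trunc}(b) used below hold from time $t_0-T_1$ on. The positive constants $C_1,C_2,\ldots$ may depend on $\lambda$, but not on $h$ or the solution.

Suppose that $\lambda$ is minimal at time $t$. By Lemma~\ref{lem:labels}(ii),
\begin{equation}\label{eq:upper}
x_i(t)\le v_i(t)\le2h^{r_i-\eps}\le2h^{r_i/2}\qquad\text{whenever }r_i>0 .
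\end{equation}

\smallskip\noindent
\emph{Step 1: $r\notin S^\perp$.}
Otherwise, $r\cdot\hat x(t)$ equals a number $\omega$ determined by $\PP$, and $\omega>0$ because $\PP$ meets $\RR^n_{>0}$. Lemma~\ref{lem:trunc}(b) with $\eta=\omega/(2n)$ and \eqref{eq:upper} give
\[
\omega\le2\Gamma_\eta\sum_{i\,:\,r_i>0}h^{r_i/2}+\frac\omega2 ,
\]
which is false for small $h$.

\smallskip\noindent
\emph{Step 2: the leading reaction.}
Call a reaction \emph{increasing} if $r\cdot(y'_e-y_e)>0$ and \emph{decreasing} if $r\cdot(y'_e-y_e)<0$. Let $e$ be decreasing. By weak reversibility, there is a directed path from $y'_e$ to $y_e$, and this path contains an increasing reaction. The source $y$ of the first one satisfies $r\cdot y\le r\cdot y'_e<r\cdot y_e$.

Together with Step 1, this shows that increasing reactions exist. Choose an increasing reaction $e_0$ for which $\rho=r\cdot y_{e_0}$ is least. Then
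\begin{equation}\label{eq:gap}
r\cdot y_e\ge\rho+4\gamma\qquad\text{for every decreasing reaction }e .
\end{equation}

\smallskip\noindent
\emph{Step 3: the losses are small.}
By Lemma~\ref{lem:labels}(ii), $x_i(t)\le2h^{p_j}$ for all $i\in I_j$. So Lemma~\ref{lem:trunc}(c) applies to every term of $\Phi_\lambda$, and \eqref{eq:condensed} gives
\[
\Phi_\lambda(t)-\Phi_\lambda(t-T_1)\ge r\cdot\big(\hat x(t)-\hat x(t-T_1)\big)=\sum_{e}r\cdot(y'_e-y_e)\int_{t-T_1}^tz_e .
\]
On $[t-T_1,t]$ we have $x_i\le C_1h^{r_i-\eps}$ for all $i$. For $r_i>0$, this follows from \eqref{eq:upper} and Lemma~\ref{lem:transit}(a). For $r_i=0$, it follows from $x_i\le M$. By \eqref{eq:gap} and $m\eps\le\gamma$, every decreasing reaction therefore has $z_e\le C_2h^{\rho+3\gamma}$ on this interval. With $D=\Phi_\lambda(t-T_1)-\Phi(t-T_1)\ge0$, we obtain
\begin{equation}\label{eq:balance}
\Phi(t)-\Phi(t-T_1)\ge D+C_3\int_{t-1}^tz_{e_0}-C_4h^{\rho+3\gamma}.
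\end{equation}

\smallskip\noindent
\emph{Step 4: one of the two gains is large.}
Suppose that $D<h^{\rho+2\gamma}$, and let $X_i$ be a reactant of $e_0$. Then $r_i\le\rho$, since $r\ge0$ and $y_{e_0,i}\ge1$. Hence $r_i+\eps\le\rho+\gamma$, and Lemma~\ref{lem:labels}(i) at time $t-T_1$ gives
\[
v_i(t-T_1)\ge h^{r_i+\eps}-h^{\rho+2\gamma}\ge\tfrac12h^{r_i+\eps}
\]
for small $h$. As $t-T_1+T=t-1$, parts (c) and (a) of Lemma~\ref{lem:transit} yield $x_i\ge C_5h^{r_i+\eps}$ on $[t-1,t]$. Consequently $z_{e_0}\ge C_6h^{\rho+\gamma}$ on $[t-1,t]$.

Thus, whether or not $D<h^{\rho+2\gamma}$, the first two terms on the right of \eqref{eq:balance} add up to at least $h^{\rho+2\gamma}$ for small $h$. The right-hand side is then at least $\frac12h^{\rho+2\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Lemma~\ref{lem:labels}(i), applied to the empty label, shows that for $h\le h_0$ and $t\ge t_0-T_1$,
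\begin{equation}\label{eq:plateau}
v(t)\ge h\ \text{ and }\ \Phi(t)=0\qquad\text{imply}\qquad v(t)\ge h^{1/2}.
\end{equation}

We first find a lower bound that depends on the solution. Call a time $t$ \emph{good} if $v(t)>h$ and the empty label is the only minimal label at $t$. This is an open condition. On $[t_0-T_1,t_0]$, the function $v$ has a positive lower bound. By \eqref{eq:upper}, we can therefore choose $h\le h_0$ so small that all times in this interval are good.

Suppose that there is a first time $t>t_0$ that is not good. By continuity, $v(t)\ge h$ and $\Phi(t)=0$, so $v(t)>h$ by \eqref{eq:plateau}. Hence a nonempty label is minimal at $t$. Lemma~\ref{lem:growth} gives $\Phi(t)\ge\Phi(t-T_1)+\beta=\beta>0$, which is impossible. So $v(t)>h$ for all $t\ge t_0$.

We now improve the bound. Let $h\le h_0$ be any number such that $v\ge h$ on $[t_1-T_1,\infty)$ for some $t_1\ge t_0$. If $t\ge t_1$ and $\Phi(t)<0$, then a nonempty label is minimal at $t$, and so $\Phi(t-T_1)\le\Phi(t)-\beta<0$. This step can be repeated until the time drops below $t_1$. Since $\Phi$ is bounded below, the number of repetitions is bounded, and hence $\Phi(t)=0$ for all large $t$. By \eqref{eq:plateau}, $v(t)\ge h^{1/2}$ for all large $t$.

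After finitely many such improvements, we obtain $v(t)\ge h_0$ for all large $t$. By Lemma~\ref{lem:transit}(c), the theorem holds with $x_{\min}=h_0/C$.
\end{proof}

\subsection{Complex-balanced systems}
\label{sec:gac}

Our second main result is the delayed global attractor conjecture.

\begin{thm}\label{thm:gac}
Consider a complex-balanced delayed mass-action system with constant rates and arbitrary delay distributions of finite mean. Every positive solution exists for all $t\ge0$ and converges to a positive equilibrium, which is the only positive equilibrium in its class.
\end{thm}

The functional in the proof is the one introduced in \cite{LHPS,LPH}. We include the computation, since our measures need not have compact support. The new input is Theorem~\ref{thm:perm}.

\begin{proof}
Let $x^*$ satisfy \eqref{eq:cb}. Put $\alpha_e=k_e(x^*)^{y_e}$, $\xi=x/x^*$, and $g(a)=a\ln a-a+1$ for $a\ge0$, with $g(0)=1$. The function $g$ is nonnegative and vanishes only at $1$. Define
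\[
V(t)=\sum_ix_i^*\,g(\xi_i(t))+\sum_e\alpha_e\int_0^\infty g\big(\xi(t-s)^{y_e}\big)\,\bar\mu_e(s)\,\dif s ,
\]
which is finite. We differentiate using \eqref{eq:dde}, \eqref{eq:fubini} and the identities
\[
a\ln b-g(a)=-b\,g(a/b)+b-1,\qquad g(a)-a\ln a=1-a .
\]
The result is
\[
\dot V(t)=-\sum_e\alpha_e\,\xi(t)^{y'_e}\int g\Big(\frac{\xi(t-s)^{y_e}}{\xi(t)^{y'_e}}\Big)\mu_e(\dif s)+\sum_e\alpha_e\big(\xi(t)^{y'_e}-\xi(t)^{y_e}\big).
\]
The last sum vanishes by \eqref{eq:cb}. Hence $V$ is nonincreasing, so the solution is bounded and exists for all $t\ge0$. Its derivative is bounded as well. By Theorem~\ref{thm:perm}, $x(t)$ stays in a compact subset of $\RR^n_{>0}$ for $t\ge0$.

Let $t_k\to\infty$. By the Arzel\`a--Ascoli theorem, along a subsequence $x(t_k+\cdot)$ converges locally uniformly on $\RR$ to a positive function $\bar x$. By dominated convergence, $\bar x$ satisfies \eqref{eq:dde} on $\RR$. Put $\bar\xi=\bar x/x^*$. Since $\dot V$ is integrable, Fatou's lemma shows that
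\begin{equation}\label{eq:limit}
\bar\xi(t-s)^{y_e}=\bar\xi(t)^{y'_e}\qquad\text{for almost all $t$ and $\mu_e$-almost all $s$.}
\end{equation}
Substituting into \eqref{eq:dde}, we find that the derivative of $\bar x$ is $\sum_e\alpha_e\big(\bar\xi^{\,y'_e}y'_e-\bar\xi^{\,y_e}y_e\big)$, which is zero by \eqref{eq:cb}. So $\bar x$ is a positive equilibrium $c$, and \eqref{eq:limit} says that $\ln(c/x^*)\in S^\perp$. Passing to the limit in $\hat x(t_k)\in\PP$, where $\PP$ is the class of the solution, shows that $c$ satisfies \eqref{eq:eqclass}.

These two conditions determine $c$. Indeed, if $\tilde c>0$ also satisfies them, then $\nu=\ln(c/\tilde c)$ lies in $S^\perp$. Thus $\nu\cdot y'_e=\nu\cdot y_e=\ln(c^{y_e}/\tilde c^{\,y_e})$, and \eqref{eq:eqclass} gives
\[
0=\sum_i(c_i-\tilde c_i)\ln\frac{c_i}{\tilde c_i}+\sum_e\tau_ek_e\big(c^{y_e}-\tilde c^{\,y_e}\big)\ln\frac{c^{y_e}}{\tilde c^{\,y_e}} .
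\]
All terms are nonnegative, so $c=\tilde c$. Therefore every positive solution in $\PP$ converges to the same $c$. Applying this to constant solutions shows that $c$ is the only positive equilibrium in $\PP$.
\end{proof}

\section{Applications}
\label{sec:applications}

The hypotheses of Theorems~\ref{thm:perm} and~\ref{thm:gac} can often be read off from the network alone.

\subsection{Conservative and deficiency zero networks}

A network is \emph{conservative} if $S^\perp$ contains a positive vector. Its \emph{deficiency} is the number of complexes, minus the number of connected components, minus $\dim S$.

\begin{cor}\label{cor:structural}
Consider a weakly reversible delayed mass-action system.
\begin{enumerate}
\item If the network is conservative, then for each class $\PP$ there is a compact subset of $\RR^n_{>0}$ that contains $x(t)$ for all large $t$, for every positive solution $x$ belonging to $\PP$.
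\item If the deficiency is zero and the rates are constant, then every positive solution converges to the unique positive equilibrium in its class.
\end{enumerate}
\end{cor}

\begin{proof}
If $\nu\in S^\perp$ is positive, then $\nu\cdot x(t)\le\nu\cdot\hat x(t)$, and the right-hand side is determined by $\PP$. So the solutions in $\PP$ exist for all $t\ge0$ and have a common upper bound there, and Theorem~\ref{thm:perm} applies. A weakly reversible network of deficiency zero is complex balanced for all positive rate constants \cite{Feinberg72,Horn72}, so the second statement follows from Theorem~\ref{thm:gac}.
\end{proof}

\subsection{Examples}

\begin{exa}
Return to the chain \eqref{eq:chain}. Give its $j$-th reversible pair the rate constants $k_j^\pm$ and delay distributions with means $\tau_j^\pm$. The network has $2(n-1)$ complexes, $n-1$ components and $\dim S=n-1$, so its deficiency is zero. The classes are indexed by the total mass $\omega=\sum_i\hat x_i$, and $(\omega,0,\ldots,0)$ is a boundary equilibrium with this mass.

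Put $a_1=1$ and $a_{j+1}=a_jk_j^+/k_j^-$. The positive equilibria are the vectors $\zeta a$ with $\zeta>0$. By Corollary~\ref{cor:structural} and \eqref{eq:eqclass}, every positive solution of total mass $\omega$ converges to $\zeta a$, where $\zeta$ is the positive root of
\[
\zeta\sum_{j=1}^na_j+2\zeta^2\sum_{j=1}^{n-1}(\tau_j^++\tau_j^-)\,k_j^+a_ja_{j+1}=\omega .
\]
\end{exa}

\begin{exa}
For $n\ge3$, add the pair $X_1+X_n\rightleftharpoons2X_n$, with rate constants $k_0^\pm$, to \eqref{eq:chain}. The deficiency becomes one, and the system is complex balanced only if $k_0^+/k_0^-=\prod_{j=1}^{n-1}k_j^+/k_j^-$. The boundary equilibria $(\omega,0,\ldots,0)$ remain. The network is still conservative and weakly reversible. So, for all rate constants and all delays of finite mean, every species eventually stays above a positive level that depends on the solution only through $\omega$.
\end{exa}

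\begin{exa}
The assumption of finite mean cannot be dropped. Consider the complex-balanced system $X_1\rightleftharpoons X_2$ with unit rate constants. Let the backward reaction be instantaneous, and let the forward reaction have any delay distribution $\mu$ with infinite mean. For an initial history that vanishes on $(-\infty,-1]$, the quantity
\[
x_1(t)+x_2(t)+\int_0^\infty x_1(t-s)\,\bar\mu(s)\,\dif s
\]
is finite and conserved, so the solution is bounded. If $\liminf_{t\to\infty}x_1(t)$ were positive, then the integral would tend to infinity, because $\int_0^\infty\bar\mu=\infty$. Hence the solution is not persistent, and the conclusions of both theorems fail.
\end{exa}

\section{Outlook}
\label{sec:outlook}

We have shown that delays of finite mean preserve the global convergence of complex-balanced systems and the persistence of bounded solutions of weakly reversible systems. Condensing the phantom edges removes the delays from the balance equation, and the threshold $\sigma$ makes the condensed state usable in a barrier argument. Several questions remain.

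\begin{enumerate}
\item
Theorem~\ref{thm:perm} assumes boundedness. This is automatic for complex-balanced systems and for conservative networks, and without delays it holds for all weakly reversible systems \cite{OAI1}. We do not know whether every positive solution of a weakly reversible system with delays is bounded. Our argument does not reach this question, because Lemma~\ref{lem:transit}(a) uses the upper bound $M$.
\item
Theorem~\ref{thm:gac} gives no rate of convergence. It would be interesting to relate the rate to the tails of the measures $\mu_e$, and to bound the time that a solution can spend near a boundary equilibrium.
\item
The proof of Theorem~\ref{thm:perm} uses weak reversibility only to find the reaction $e_0$ in \eqref{eq:gap}. It is natural to ask which generalized mass-action systems, such as the translated networks of \cite{JMP}, admit a similar barrier. Such a result would apply to signaling pathways that are not themselves weakly reversible.
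\end{enumerate}

\end{document}
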